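\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\GG}{\mathcal G}
\newcommand{\jet}{\mathcal J}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\bx}{box}
\DeclareMathOperator{\lev}{lev}

\title{$C^m$ Interpolation with Range Restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
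Let $f$ be a function on an $N$-point subset of $\R^n$, with values in an interval $[\lambda,\Lambda]$. How quickly can one compute an extension $F:\R^n\to[\lambda,\Lambda]$ whose $C^m$ norm is optimal up to a factor $C(m,n)$? Fefferman, Jiang, and Luli showed that $O(N\log N)$ operations suffice when $m=2$. We prove the same bound for every $m$ and $n$. Our algorithm also solves the smooth selection problem in $O(N\log N)$ operations without enlarging the convex targets, which answers a question of Fefferman and Guill\'en Pegueroles. In contrast, we show that the bounded-depth extension operators available for $m=2$ do not exist when $m\ge3$ and $n\ge2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix integers $m,n,d\ge1$. For an $m$ times continuously differentiable function $F:\R^n\to\R^d$, set
\[
\norm F_{C^m}:=\sup_{x\in\R^n}\max_{|\alpha|\le m}|\partial^\alpha F(x)|.
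\]
Throughout the paper, $E\subset\R^n$ is a finite set and $N=\#E$. Our first concern is the following problem, in which $d=1$.

\begin{problem}\label{p1}
Let $-\infty\le\lambda<\Lambda\le\infty$, and let $f:E\to\R$ satisfy $\lambda\le f\le\Lambda$. For $S\subset E$, put
\[
\norm f_S:=\inf\{\norm F_{C^m}: F=f\text{ on }S,\ \lambda\le F\le\Lambda\text{ on }\R^n\}.
\]
Compute $F$ with $F=f$ on $E$, $\lambda\le F\le\Lambda$ on $\R^n$, and $\norm F_{C^m}\le C(m,n)\norm f_E$.
\end{problem}

To \emph{compute} $F$ is to perform some one-time work, after which we can answer queries: given $x\in\R^n$, we return $\partial^\alpha F(x)$ for all $|\alpha|\le m$.

Problem \ref{p1} is the case $K(x)=\{f(x)\}$ of a selection problem.

\begin{problem}\label{p2}
Let $\Omega\subset\R^d$ be a product of $d$ closed intervals of positive, possibly infinite, length. For each $x\in E$, let $K(x)\subset\Omega$ be nonempty, closed, and convex. Call $F$ \emph{admissible on} $S\subset E$ if $F(\R^n)\subset\Omega$ and $F(x)\in K(x)$ for $x\in S$. Let $\norm K_S$ be the infimum of $\norm F_{C^m}$ over such $F$. Compute $F$, admissible on $E$, with $\norm F_{C^m}\le C(m,n,d)\norm K_E$.
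\end{problem}

With no range restriction, Problem \ref{p1} was solved by Fefferman and Klartag \cite{FK1,FK2}, using $O(N\log N)$ one-time work, $O(N)$ storage, and $O(\log N)$ work per query. Jiang and Luli \cite{JL1,JL2} reached these bounds for nonnegative $C^2(\R^2)$ interpolation, and Fefferman, Jiang, and Luli \cite{FJL} for $C^2(\R^n)$ interpolation with range $[-\tau,\tau]$. For $m\ge3$, the finiteness principles of Fefferman, Israel, and Luli \cite{FIL1,FIL2} allow one to estimate $\norm f_E$ by inspecting $O(N^k)$ subsets, where $k=k(m,n)$ is large. We know of no earlier nearly linear algorithm for $m\geq3$.

The case $\Omega=\R^d$ of Problem \ref{p2} is the smooth selection problem. Fefferman and Guill\'en Pegueroles \cite{FG} solved a relaxed version, in which each $K(x)$ may be dilated by a factor $1+\tau$. Their algorithm takes $C(\tau)N\log N$ operations, with $C(\tau)\to\infty$ as $\tau\to0$. They asked for an $O(N\log N)$ algorithm without dilation, and pointed out that none was known even for $n=d=1$. For Lipschitz selection from planar polygons, Shvartsman \cite{Sh1} has given polynomial-time algorithms without dilation on arbitrary finite metric spaces.

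We solve both problems for all values of the parameters.

\begin{theorem}\label{t1}
Let $m,n\ge1$. There is a deterministic algorithm that receives $(E,\lambda,\Lambda,f)$ as in Problem \ref{p1} and computes a function $F\in C^m(\R^n)$, a number $M$, and a set $S\subset E$ with the following properties.
\begin{enumerate}[(A)]
\item $F=f$ on $E$, and $\lambda\le F\le\Lambda$ on $\R^n$.
\item $\#S\le C$, and $\norm f_S\le\norm f_E\le\norm F_{C^m}\le M\le C\norm f_S$.
\item The one-time work is $O(N\log N)$, the storage is $O(N)$, and a query takes $O(\log N)$ operations.
\end{enumerate}
All the constants depend only on $m$ and $n$.
\end{theorem}

We say that a semialgebraic set has \emph{complexity at most} $b$ if it is given by a Boolean combination of at most $b$ polynomial inequalities of degree at most $b$. Intervals, ellipsoids, and polyhedra with boundedly many facets all have bounded complexity.

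\begin{theorem}\label{t2}
In Problem \ref{p2}, suppose that each $K(x)$ has complexity at most $b$. There is a deterministic algorithm that computes a function $F$ admissible on $E$, a number $M$, and a set $S\subset E$, such that
\[
\#S\le C\quad\text{and}\quad\norm K_S\le\norm K_E\le\norm F_{C^m}\le M\le C\norm K_S,
\]
where $C=C(m,n,d)$. Its cost is as in Theorem \ref{t1}(C), with implied constants depending on $m,n,d,b$.
\end{theorem}

Our computer works with exact real numbers, as in \cite{FK2,FJL}. We also allow it to find the real roots of a polynomial of bounded degree in one step. For selection from polyhedra with $\Omega=\R^d$, square roots are the only roots needed. The constants are very large, and we make no claim of practicality.

The results of \cite{FJL} for $m=2$ include two structural statements. The first concerns extension operators $\mathcal E$, which assign to each pair $(f,M)$ with $\norm f_E\le M$ a range-restricted interpolant $\mathcal E(f,M)$. We say that $\mathcal E$ has \emph{norm at most} $A$ if $\norm{\mathcal E(f,M)}_{C^m}\le AM$ always. It has \emph{depth at most} $D$ if for each $x\in\R^n$ there is a set $S(x)\subset E$, with $\#S(x)\le D$, such that $M$ and $f|_{S(x)}$ determine $\partial^\alpha\mathcal E(f,M)(x)$ for $|\alpha|\le m$. For $m=2$, there is an operator of bounded norm and bounded depth. The second statement is that $\norm f_E$ can be estimated from $O(N)$ subsets of bounded size, chosen before $f$ is seen. Neither statement extends to higher smoothness.

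\begin{theorem}\label{t3}
Let $m\ge3$, $n\ge2$, and $-\infty<\lambda<\Lambda\le\infty$. For any $N\ge m+2$ and $A\ge1$, there is an $N$-point set $E\subset\R^n$ with the following properties.
\begin{enumerate}[(A)]
\item Every extension operator of norm at most $A$ has depth at least $N-m$.
\item Suppose that $S_1,\dots,S_L\subset E$ have at most $D$ points each, and that $\norm f_E\le A\max_\ell\norm f_{S_\ell}$ for all $f$. Then $L\ge D^{1-m}\binom{N-2}{m-1}$.
\end{enumerate}
\end{theorem}

The hypothesis $n\ge2$ is needed.

\begin{theorem}\label{t4}
Let $n=1$ and $m\ge1$. There is an extension operator, independent of $M$, of norm at most $C(m)$ and depth at most $2m$. Moreover, there are at most $N$ sets $S_\ell\subset E$, with $\#S_\ell\le2m$, such that $\norm f_E\le C(m)\max_\ell\norm f_{S_\ell}$ for all $f$.
\end{theorem}

When $m=1$, Whitney's operator has bounded depth and preserves the range. Thus, for the ranges $[-\tau,\tau]$ of \cite{FJL}, operators of uniformly bounded norm and depth exist if and only if $m\le2$ or $n=1$. One feature of \cite{FJL} that we do not recover is that each new $f$ costs only $O(N)$ operations once $E$ has been processed. Our algorithm spends $O(N\log N)$ operations on each $f$.

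Here is an outline of the proof of Theorem \ref{t2}. By the finiteness principle, the shape of the set of possible jets at $x\in E$ is determined, up to a constant factor, by boundedly many data points. We call such a set of points a witness. We compute witnesses at all $x$ recursively. We divide $E$ into groups of a large constant size $s$, and we run Clarkson's reweighting method for linear programming \cite{Cl} in all the groups at once. This reduces the task to $O(\log s)$ subproblems, each with $O(Ns^{-1}\log s)$ points. The reduction loses a constant factor, which we cannot afford at each of $\log N$ levels of recursion. However, a crude witness confines the jet to boundedly many small cells, and eliminating inconsistent cells restores a fixed constant. Once the witnesses are known, we replace the range restriction by $O(N)$ pointwise constraints. We then shrink the targets until the errors made by the Fefferman--Klartag algorithm no longer matter.

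Besides the results of \cite{FIL1,FK2} quoted below, we use several ideas from this literature. The elimination of cells is a discrete form of the refinements in \cite{FK1,FK2,FIL1,FG}. The use of well-separated pairs to carry out refinements comes from \cite{FK1,FK2}. The sets $\K(x,M)$ and the patching argument in Section \ref{s3} are modeled on \cite{FIL2}.

Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{s3}--\ref{s7}, and Theorems \ref{t3} and \ref{t4} in Section \ref{s8}.

\section{Notations}

A \emph{controlled constant} depends only on $m,n,d$. The letters $c,C,C'$ denote controlled constants, which may change from line to line. Constants implied by $O(\cdot)$ may also depend on $b$. We call an algorithm \emph{efficient} if it uses $O(N\log N)$ operations and $O(N)$ storage.

We use the Euclidean norm on $\R^n$ and the maximum norm on $\R^d$. Let $\PP$ be the space of $\R^d$-valued polynomials on $\R^n$ of degree at most $m-1$, with a fixed inner product, and let $p=\dim\PP$. The Taylor polynomial of $F$ at $x$ of degree $m-1$ is written $\jet_xF$. The space $C^{m-1,1}$ consists of the functions whose distributional derivatives of order at most $m$ are bounded. Set
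\[
\B(x,\delta):=\{P\in\PP:|\partial^\alpha P(x)|\le\delta^{m-|\alpha|}\text{ for }|\alpha|\le m-1\}.
\]
Taylor expansion gives
\begin{equation}\label{ball}
\B(y,\delta')\subset C_A\,\B(x,\delta)\quad\text{whenever }|x-y|\le A\delta\text{ and }\delta'\le A\delta.
\end{equation}

For a subset $Y$ of a vector space, let $\Delta Y:=Y-Y$. A \emph{box} is a closed rectangular parallelepiped, of any orientation and possibly degenerate.

\begin{lemma}\label{convex}
Let $Y,Y',Z\subset\R^q$ be nonempty compact convex sets.
\begin{enumerate}[(A)]
\item There is $z\in Y$ with $z+(q+1)^{-1}\Delta Y\subset Y$.
\item There is a box $\bx(Y)\supset Y$ with $\Delta\bx(Y)\subset C(q)\Delta Y$.
\item If $Y+Z\subset Y'+Z$, then $Y\subset Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are standard. The centroid $z$ satisfies $-(Y-z)\subset q(Y-z)$, which gives (A). Comparing support functions gives (C). For (B), choose successively $v_i\in\Delta Y$ at maximal Euclidean distance $h_i$ from the span of $v_1,\dots,v_{i-1}$, until the $v_i$ span $\Delta Y$. Let $e_i$ be the Gram--Schmidt vectors. Then $|v\cdot e_i|\le h_i$ on $\Delta Y$, and $h_ie_i\in C(q)\Delta Y$ by induction on $i$. Take the smallest box containing $Y$ with edges parallel to the $e_i$.
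\end{proof}

The unit-cost operations of our computer are memory access, arithmetic, comparisons, exponentials, logarithms, integer parts, and finding the real roots of a polynomial of bounded degree. Suppose that a task has boundedly many real inputs and outputs, and that a valid output is described by a first-order formula over $\R$ of bounded length. By cylindrical algebraic decomposition \cite{BPR}, we can then find a valid output, or report that there is none, in $O(1)$ operations. We call this a \emph{bounded computation}. An example is finding $\bx(Y)$ when $Y$ has bounded complexity. If $\Omega=\R^d$ and the $K(x)$ are polyhedra, then all the convex sets that we compute are polyhedra, and linear programming and square roots suffice.

\section{Whitney fields with range restriction}\label{s3}

In Sections \ref{s3}--\ref{s7} we are in the setting of Theorem \ref{t2}.

\subsection{Jets and levels}

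For $x\in E$ and $M\ge0$, let $\K(x,M)$ be the set of $P\in\PP$ such that
\begin{gather}
P(x)\in K(x),\qquad|\partial^\alpha P(x)|\le M\quad\text{for }|\alpha|\le m-1,\label{K1}\\
\dist(P(y),\Omega)\le M|y-x|^m\quad\text{for }|y-x|\le1.\label{K2}
\end{gather}

A (Whitney) \emph{field} on $S\subset E$ is a family $G=(G^x)_{x\in S}$ of elements of $\PP$. Its \emph{level}, $\lev G\in[0,\infty]$, is the least $M$ such that
\begin{equation}\label{level}
G^x\in\K(x,M)\quad\text{and}\quad G^x-G^y\in M\B(x,|x-y|)\qquad\text{for all }x,y\in S.
\end{equation}
Each of these conditions is closed and jointly convex in $(G,M)$. Hence $\lev$ is a convex function, and the sets
\[
X(S,M):=\{G\text{ on }S:\lev G\le M\},\qquad\Gamma(x,S,M):=\{G^x:G\in X(S,M)\}\quad(x\in S)
\]
are compact and convex. Note that $\Gamma(x,S,M)$ decreases as $S$ grows. Let $M_S$ denote the least level of a field on $S$.

For $y\in\R^n$, let $\rho(y)$ be the minimum of $1$ and the distance from $y$ to its second nearest point of $E$. (If $N=1$, let $\rho=1$.) The function $\rho$ is positive and $1$-Lipschitz, and $\rho(x)\le|x-y|$ for distinct $x,y\in E$. Its values on $E$ can be computed efficiently \cite{CK}.

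Call $P\in\PP$ \emph{$M$-negligible at} $x\in E$ if $|\partial^\alpha P(x)|\le M\rho(x)^m$ for all $\alpha$. By \eqref{ball}, adding such a polynomial to each $G^x$ preserves the second condition in \eqref{level}, with $CM$ in place of $M$.

\subsection{Whitney's Extension Theorem}

\begin{theorem}\label{whitney}
\begin{enumerate}[(A)]
\item If $F\in C^{m-1,1}$ is admissible on $E$, then $\lev(\jet_xF)_{x\in E}\le C\norm F_{C^{m-1,1}}$.
\item If $G\in X(E,M)$, there is an admissible $F$ with $\norm F_{C^{m-1,1}}\le CM$ and $\jet_xF=G^x$ for $x\in E$.
\item Given $M$ and $G\in X(E,M)$, we can efficiently compute an admissible $F\in C^m$ with $\norm F_{C^m}\le CM$. A query takes $O(\log N)$ operations.
\end{enumerate}
In particular, $cM_S\le\norm K_S\le CM_S$ for every nonempty $S\subset E$.
\end{theorem}

\begin{proof}
Part (A) is Taylor's theorem. For (B) and (C) we may assume $M>0$.

\emph{Local functions.} Fix $x\in E$, and write $z=y-x$. We construct $F_x:\{|z|\le1\}\to\Omega$ with $F_x(x)=G^x(x)$ and
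\begin{equation}\label{local}
|\partial^\alpha(F_x-G^x)(y)|\le CM(|z|+\rho(x))^{m-|\alpha|}\quad\text{for }|\alpha|\le m.
\end{equation}
We treat the components separately. Let $P$ be a component of $G^x$, and let $I$ be the corresponding factor of $\Omega$. If $m=1$ or $I=\R$, we keep $P$. Otherwise, for a parameter $0\le\eps\le\rho(x)$, put
\[
g=|z|^2(|z|^2+\eps^2)^{(m-2)/2},\qquad r=|z|+\eps.
\]
Then $g\ge|z|^m$ and $|\partial^\beta g|\le Cr^{m-|\beta|}$. If $I$ is a half-line, one of $P\pm Mg$ takes values in $I$ by \eqref{K2}, and we use it. If $I=[a-t,a+t]$, we require also that $M\eps^m\le t$, and we use
\[
a+\frac{t(P-a)}{t+Mg}=P-(P-a)\frac{Mg}{t+Mg}.
\]
This function takes values in $I$, because $|P-a|\le t+M|z|^m$ for $|z|\le1$. The same inequality and the equivalence of norms on polynomials give $|\partial^\beta(P-a)|\le C(t+Mr^m)r^{-|\beta|}$. Since $t+Mg\ge c(t+Mr^m)$, we also have
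\[
\Big|\partial^\beta\frac{Mg}{t+Mg}\Big|\le\frac{CMr^{m-|\beta|}}{t+Mr^m}.
\]
So in every case the $\alpha$-th derivative of the correction to $P$ is at most $CMr^{m-|\alpha|}$, and \eqref{local} follows. For (B) we take $\eps=0$; then $F_x\in C^{m-1,1}$ and $\jet_xF_x=G^x$. For (C) we take the largest permitted $\eps$; then $F_x$ is smooth.

\emph{Patching.} We use the approximate nearest neighbor structure of \cite{AM}, which can be built efficiently. Given a dyadic cube $Q$ with center $y_Q$, it provides in $O(\log N)$ operations a number $\rho_Q\in[\rho(y_Q),2\rho(y_Q)]$ and a point $x_Q\in E$ with $|y_Q-x_Q|\le2\dist(y_Q,E)$. Let $\gamma=10^{-3}$, and keep those $Q$ for which $\gamma\rho_Q\le\diam Q\le16\gamma\rho_Q$.

The kept cubes cover $\R^n$, since a cube $Q\ni y$ with $4\gamma\rho(y)\le\diam Q<8\gamma\rho(y)$ is kept. If $Q$ is kept and $y$ lies in its closed double $2Q$, then $\diam Q$ is comparable to $\rho(y)$. So there are at most $C$ such cubes for each $y$, and we can list them in $O(\log N)$ operations. Normalizing piecewise polynomial $C^m$ bumps, we get a partition of unity $\{\theta_Q\}$, with $\theta_Q\ge0$ supported in $2Q$ and $|\partial^\alpha\theta_Q|\le C(\diam Q)^{-|\alpha|}$.

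If $|y_Q-x_Q|\le\frac12$, put $F_Q=F_{x_Q}$. In this case $|y_Q-x_Q|+\rho(x_Q)\le C\diam Q$. Otherwise $\diam Q\ge c$, and we let $F_Q$ be a fixed point of $\Omega$ of least norm; this norm is at most $M$. By \eqref{K1}, \eqref{level}, and \eqref{local}, for $|\alpha|\le m$ we have $|\partial^\alpha F_Q|\le CM$ on $2Q$, and
\[
|\partial^\alpha(F_Q-F_{Q'})|\le CM(\diam Q)^{m-|\alpha|}\quad\text{on }2Q\cap2Q'.
\]
Hence $F=\sum\theta_QF_Q$ has norm at most $CM$, and it takes values in $\Omega$. Finally, if $x\in E\cap2Q$, then both $x$ and $x_Q$ are at distance less than $\rho(y_Q)$ from $y_Q$, so $x_Q=x$. Thus $F=F_x$ near each $x\in E$.
\end{proof}

\subsection{The finiteness principle}

\begin{theorem}[{Fefferman--Israel--Luli \cite[Theorem 3(B)]{FIL1}}]\label{fil}
There are controlled constants $k^\#,C^\#$ with the following property. Let $K'(y)\subset\R^d$ be closed and convex for each $y\in\R^n$. Suppose that for each $S'\subset\R^n$ with $\#S'\le k^\#$, some function of $C^{m-1,1}$ norm at most $1$ takes a value in $K'(y)$ at every $y\in S'$. Then some function of $C^{m-1,1}$ norm at most $C^\#$ does so at every $y\in\R^n$.
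\end{theorem}

\begin{lemma}\label{fp}
Let $k=k^\#+1$.
\begin{enumerate}[(A)]
\item $M_E\le C\max\{M_S:S\subset E,\ 1\le\#S\le k\}$.
\item For $x\in E$ and $M>0$, the set $\Gamma^\sharp(x,M):=\bigcap\{\Gamma(x,S,M):x\in S\subset E,\ \#S\le k\}$ is contained in $\Gamma(x,E,CM)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K(y)=\Omega$ for $y\notin E$. For (B), let $P\in\Gamma^\sharp(x,M)$, and set
\[
K'(y)=\{v\in K(y):|v-P(y)|\le C'M|y-x|^m\}.
\]
Given $S'$, apply Theorem \ref{whitney}(B) to a field of level at most $M$ on $(S'\cap E)\cup\{x\}$ that equals $P$ at $x$. If $C'$ is large, the resulting function takes a value in $K'(y)$ at each $y\in S'$. Theorem \ref{fil} now yields $F$ of norm at most $CM$ with $F(y)\in K'(y)$ for all $y$. This $F$ is admissible, and $\jet_xF=P$. Theorem \ref{whitney}(A) gives (B). For (A), argue in the same way with $K'=K$.
\end{proof}

\subsection{Witnesses}

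We call $M>0$ a \emph{working level} for $E$ if $M\ge2M_E$. It is then a working level for every subset of $E$. Fix such an $M$, and write
\[
\sigma(x,S):=\Delta\Gamma(x,S,M)\qquad(x\in S\subset E).
\]
Raising the level changes these sets only by a constant factor:
\begin{equation}\label{dilate}
\Delta\Gamma(x,S,AM)\subset2A\,\sigma(x,S)\quad\text{for }A\ge1.
\end{equation}
Indeed, if $G_0\in X(S,M/2)$, then $G\mapsto G_0+(G-G_0)/(2A)$ maps $X(S,AM)$ into $X(S,M)$.

\begin{definition}
An \emph{$A$-witness at $x$ in $E$} is a set $S\subset E$ with $x\in S$, $\#S\le A$, and $\sigma(x,S)\subset A\,\sigma(x,E)$.
\end{definition}

Witnesses depend on $K$ and $M$, not only on $E$. Their existence follows from a quantitative Helly argument of the kind found in \cite{BKP}.

\begin{lemma}\label{exist}
There is a controlled integer $k_1\ge2dk$ such that every $x\in E$ has a $k_1$-witness $S^\sharp(x)$ in $E$.
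\end{lemma}

\begin{proof}
The box $W=\bx(\Gamma^\sharp(x,M))$ is an intersection of $2p$ closed half-spaces. For each of them, apply Helly's theorem to its complement together with the sets whose intersection defines $\Gamma^\sharp(x,M)$. Since $\Gamma^\sharp(x,M)\ne\emptyset$, we get at most $p$ sets $\Gamma(x,S,M)$, with $\#S\le k$, whose intersection lies in that half-space. Let $S^\sharp(x)$ be the union of all the sets $S$ so obtained. It has at most $2p^2k$ points, and $\Gamma(x,S^\sharp(x),M)\subset W$. By Lemma \ref{fp}(B) and \eqref{dilate},
\[
\sigma(x,S^\sharp(x))\subset\Delta W\subset C\Delta\Gamma(x,E,CM)\subset C'\sigma(x,E).\qedhere
\]
\end{proof}

Combining this with \eqref{dilate}, we obtain
\begin{equation}\label{sharp}
\Delta\Gamma(x,S^\sharp(x),AM)\subset2Ak_1\,\sigma(x,E)\quad\text{for }A\ge1.
\end{equation}

Put $c_0=1/(k_1p+1)$. Let $S\subset E$ with $\#S\le k_1$. Lemma \ref{convex}(A), applied to the set of restrictions $X(E,M)|_S$, gives a field $B\in X(E,M)$ such that
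\begin{equation}\label{central}
\big(B+c_0\Delta X(E,M)\big)\big|_S\subset X(E,M)|_S.
\end{equation}
We call $B$ \emph{central on} $S$. In particular, $B^x+c_0\sigma(x,E)\subset\Gamma(x,E,M)$ for $x\in S$.

\section{Preliminary data structures}

\subsection{A graph with short paths}

\begin{lemma}\label{graph}
There is a graph $\GG$ on $E$, whose edges can be listed one at a time by an efficient algorithm, such that any $x,y\in E$ are joined by a path of at most five edges, each of length at most $3|x-y|$.
\end{lemma}

\begin{proof}
Callahan and Kosaraju \cite{CK} efficiently construct a binary tree with leaf set $E$, and $O(N)$ pairs $(I,I')$ of nodes, regarded as sets of leaves. These satisfy $\diam I,\diam I'\le\dist(I,I')$, and every pair of distinct points lies in some $I\times I'$. Number the leaves from left to right, so that each node is an interval of integers.

Join each point to the first point of every dyadic interval that contains it. For each pair $(I,I')$, join the first point of $I$ to that of $I'$. Also join the first point of $I$ to the first point of each maximal dyadic subinterval of $I$, and do the same for $I'$. This gives $O(N\log N)$ edges, which need not be stored. If $(x,y)\in I\times I'$, these edges lead from $x$ to $y$ in at most five steps within $I\cup I'$, a set of diameter at most $3|x-y|$.
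\end{proof}

For a field $G$ on $E$, define $\lev_\GG G$ by imposing the second condition in \eqref{level} only along the edges of $\GG$. This number can be computed efficiently, and \eqref{ball} gives a controlled $C_\GG$ with
\begin{equation}\label{graphlevel}
\lev_\GG G\le\lev G\le C_\GG\lev_\GG G.
\end{equation}

\subsection{Groups and tests}

Let $s\ge2$ be an integer, to be fixed in Lemma \ref{reweight}, and assume $N>s$. Let $\NN(x)$ consist of $s$ points of $E$ nearest to $x\in E$, including $x$ itself. These sets can be computed efficiently \cite{CK}. The function $d_s(x)=\max_{y\in\NN(x)}|x-y|$ is $1$-Lipschitz on $E$.

Go through $E$ in order of increasing $d_s$. If $\NN(x)$ is disjoint from $\NN(r)$ for every previously selected $r$, select $x$ and put $r(x)=x$. Otherwise, let $r(x)$ be a selected point with $\NN(r(x))\cap\NN(x)\ne\emptyset$. After sorting, this takes $O(N)$ operations, since we can mark the points of each selected $\NN(r)$. The set $R$ of selected points satisfies
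\[
\#R\le N/s,\qquad|x-r(x)|\le2d_s(x).
\]

Split each fiber of the map $r$ into as few \emph{groups} of at most $s$ points as possible. There are at most $2N/s$ groups. Write $r_g$ for the value of $r$ on the group $g$. A \emph{test} of $g$ is a set
\[
T=S\cup\{r_g\},\quad\text{where }1\le\#S\le k_1\text{ and }S\subset\NN(x)\text{ for some }x\in g.
\]
Each group has at most $s^{k_1+1}$ tests. Tests of different groups are regarded as distinct.

The next lemma says that fields on tests can be glued. Its constant does not depend on $s$.

\begin{lemma}\label{glue}
Let $x_1\in S\subset E$ with $\#S\le k_1$. There is a partition $S=S_1\cup\dots\cup S_j$, and there are points $x_2,\dots,x_j$, with $x_i\in S_i\subset\NN(x_i)$ for all $i$, such that the following holds. Put $r_i=r(x_i)$ and $T_i=S_i\cup\{r_i\}$, so that $T_i$ is a test of the group of $x_i$. Suppose that
\[
G\in X(\{r_1,\dots,r_j\},\mu),\qquad H_i\in X(T_i,\mu),\qquad H_i^{r_i}=G^{r_i}\quad(1\le i\le j).
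\]
Then the field on $S$ that equals $H_i$ on each $S_i$ has level at most $C\mu$.
\end{lemma}

\begin{proof}
Let $\gamma=1/(4k_1)$. Link $y,z\in S$ if $|y-z|\le\gamma\min(d_s(y),d_s(z))$. Let the $S_i$ be the connected components, with $x_1\in S_1$, and choose any $x_i\in S_i$ for $i\ge2$. Along a chain of at most $k_1$ links, $d_s$ grows by a factor at most $(1+\gamma)^{k_1}\le2$. Hence $|y-x_i|\le d_s(x_i)/2$ for $y\in S_i$. It follows that $S_i\subset\NN(x_i)$, and that $|y-r_i|\le3d_s(x_i)\le6d_s(y)$.

Let $y\in S_i$ and $z\in S_l$, with $i\ne l$. These points are not linked and $d_s$ is $1$-Lipschitz, so $d_s(y),d_s(z)\le C|y-z|$. Thus $r_i$ and $r_l$ lie within $C|y-z|$ of $y$. By \eqref{ball},
\[
H_i^y-H_l^z=(H_i^y-H_i^{r_i})+(G^{r_i}-G^{r_l})+(H_l^{r_l}-H_l^z)\in C\mu\B(y,|y-z|).
\]
The remaining conditions in \eqref{level} are inherited from the $H_i$.
\end{proof}

\subsection{Reweighting}

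A \emph{probe} is a pair $(P,\mu)\in\PP\times[0,\infty)$. It \emph{passes} a test $T$ of $g$ if $P\in\Gamma(r_g,T,\mu)$. The following lemma combines the reweighting argument of \cite{Cl} with the $\eps$-nets of \cite{HW}.

\begin{lemma}\label{reweight}
Let $\nu\ge1$ be a controlled integer. There are integers $s,t_0$, depending only on $m,n,d,b$, and an efficient procedure of $t_0$ rounds, with the following properties for $N>s$.
\begin{enumerate}[(A)]
\item In each round, the procedure first outputs a set $E'$ with $R\subset E'\subset E$ and $\#E'\le N/(2t_0)$.
\item It then accepts at most $\nu$ probes for each group $g$. These are required to pass every test of $g$ that is contained in $E'$, and are otherwise arbitrary.
\item For any collection of at most $k_1$ tests, there is a round in which each of them is passed by all the probes of its group.
\end{enumerate}
\end{lemma}

\begin{proof}
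Let $\eps=1/(4k_1\nu)$, and let $t_0$ be the least integer exceeding $2k_1(k_1+1)\log_2s$. Give every test the initial weight $1$.

A test has at most $k_1+1$ points. By quantifier elimination, the probes that pass it form a semialgebraic subset of $\R^{p+1}$, whose complexity is bounded independently of $s$. Any $q$ polynomials of bounded degree on $\R^{p+1}$ realize $O(q^{p+1})$ sign patterns \cite{BPR}. So, as the probe varies, the set of tests of $g$ that it fails takes only $O(s^{(k_1+1)(p+1)})$ values. Call these the failure sets. Call one \emph{heavy} if it carries more than a fraction $\eps$ of the total weight in $g$.

If we draw $u$ tests of $g$ independently, in proportion to their weights, we miss a given heavy set with probability at most $e^{-\eps u}$. Hence some family of $u=O(\log s)$ tests meets every heavy failure set, with an implied constant independent of $s$. In each round we find such a family for each $g$ by exhaustive search. For fixed $s$, this is a bounded computation.

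Let $E'$ be the union of $R$ and all the chosen tests. Then $\#E'\le(1+2uk_1)N/s$. Since $ut_0=O(\log^2s)$, we can fix $s$ so large that (A) holds.

When the probes arrive, we double the weight of each test that is failed by some probe of its group. By (B), no probe has a heavy failure set. So the total weight in each group grows by a factor at most $1+\nu\eps\le2^{1/(2k_1)}$. If a test is doubled in $v$ rounds, then
\[
2^v\le s^{k_1+1}2^{t_0/(2k_1)},
\]
and so $v<t_0/k_1$. This proves (C).
\end{proof}

Suppose that an algorithm runs this procedure, calls itself once on each $E'$, and otherwise works efficiently. Its running time then satisfies
\begin{equation}\label{recurrence}
\mathsf T(N)\le t_0\,\mathsf T\big(N/(2t_0)\big)+O(N\log N).
\end{equation}
The subproblems at depth $j$ have at most $2^{-j}N$ points in total, so $\mathsf T(N)=O(N\log N)$. For the same reason the storage is $O(N)$. Thus the algorithm is efficient.

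\section{Computing witnesses}

In this section we are given a working level $M$ for $E$.

\subsection{Elimination of cells}\label{s51}

Suppose that we know an $A$-witness $S_0(x)$ in $E$ at every $x\in E$. Let $0<\eta\le1$ and $0<\mu\le M$. Cut $\bx(\Gamma(x,S_0(x),M))$ into congruent closed boxes $Q$, called \emph{cells}, so finely that
\[
\Delta Q\subset\eta\,\sigma(x,E).
\]
It suffices to divide each edge into $\lceil CA/\eta\rceil$ equal parts.

Let $\CC_0(x)$ be the set of cells at $x$ that meet $\K(x,\mu)$. We obtain $\CC_{l+1}(x)$ from $\CC_l(x)$ by removing each cell $Q$ for which some neighbor $y$ of $x$ in $\GG$ satisfies
\[
(Q-Q')\cap\mu\B(x,|x-y|)=\emptyset\quad\text{for all }Q'\in\CC_l(y).
\]
For each removed cell we record one such $y$. We let $S_{l+1}(x)$ be the union of $S_l(x)$ and the sets $S_l(y)$ for the recorded $y$. We stop at $l=L:=5k_1$.

For fixed $A$ and $\eta$, this algorithm is efficient, since each step is one pass through the edges of $\GG$. Also, $\#S_L(x)$ is bounded in terms of $A,\eta,m,n,d$.

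\begin{lemma}\label{cells}
\begin{enumerate}[(A)]
\item If $G\in X(S_L(x),\mu)$, then $G^x$ lies in a cell of $\CC_L(x)$.
\item Let $P$ lie in a cell of $\CC_L(x)$. Let $x\in S\subset E$ with $\#S\le k_1$, and put $\kappa=2L\eta\,\#S$. Then there is $G\in X(S,C(\mu+\eta M))$ such that
\[
P\in(1+\kappa)G^x-\kappa\,\Gamma(x,E,M)+\eta\,\sigma(x,E).
\]
Here $C$ is controlled; in particular, it does not depend on $A$ or $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(A) Let $G\in X(S_l(x),\mu)$. Then $G^x\in\Gamma(x,S_0(x),M)$, so $G^x$ lies in some cell. We show by induction on $l$ that every cell containing $G^x$ belongs to $\CC_l(x)$. This is clear for $l=0$. Suppose that such a cell were removed at step $l$, with recorded neighbor $y$. Then $S_{l-1}(y)\subset S_l(x)$, so $G^y$ lies in a cell of $\CC_{l-1}(y)$. This is impossible, since $G^x-G^y\in\mu\B(x,|x-y|)$.

(B) Put $U=\Delta X(E,M)$. This is a symmetric convex set of fields on $E$. We have $\sigma(y,E)=\{H^y:H\in U\}$, and
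\begin{equation}\label{U}
H^y-H^z\in2M\B(y,|y-z|)\quad\text{for }H\in U\text{ and }y,z\in E.
\end{equation}

Take a minimum spanning tree of $S$, rooted at $x$. Subdivide each of its edges according to a path from Lemma \ref{graph}. We get an abstract tree with at most $L$ edges, each vertex $v$ of which carries a point $y_v\in E$. We identify the original vertices with the points of $S$. In a minimum spanning tree, no edge on the path from $y$ to $z$ is longer than $|y-z|$. So in the subdivided tree, the path between $y,z\in S$ stays within $C|y-z|$ of $y$.

Let $Q_x\in\CC_L(x)$ contain $P$. Going down from the root, we choose a cell $Q_w\in\CC_{L-j}(y_w)$ for each vertex $w$ of depth $j\geq1$. By the definition of the $\CC_l$, we can do this so that $Q_v-Q_w$ meets $\mu\B_{vw}$, where $v$ is the parent of $w$ and $\B_{vw}=\B(y_v,|y_v-y_w|)$. Pick $P_v\in Q_v\cap\K(y_v,\mu)$ for each $v$. Then
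\[
P_v-P_w\in\mu\B_{vw}+\eta\,\sigma(y_v,E)+\eta\,\sigma(y_w,E).
\]
By \eqref{U}, there is $H_{vw}\in2\eta U$ such that
\[
P_v-P_w-H_{vw}^{y_w}\in(\mu+2\eta M)\B_{vw}.
\]

We first restore compatibility. Define fields $H_x=0$ and $H_w=H_v+H_{vw}$, so that every $H_v$ lies in $2L\eta U$. Set $\tilde P_v=P_v+H_v^{y_v}$. Then
\[
\tilde P_v-\tilde P_w=(P_v-P_w-H_{vw}^{y_w})+(H_v^{y_v}-H_v^{y_w})\in C(\mu+\eta M)\B_{vw}.
\]
Summing along paths and using \eqref{ball}, we get
\begin{equation}\label{compat}
\tilde P_y-\tilde P_z\in C(\mu+\eta M)\B(y,|y-z|)\quad\text{for }y,z\in S.
\end{equation}

Next we restore the constraints. For $y\in S$, write $H_y=2L\eta(V_y-W_y)$ with $V_y,W_y\in X(E,M)$. For $z\in S$, define $G^z$ by
\[
(1+\kappa)G^z=\tilde P_z+2L\eta\sum_{y\in S}W_y^z=P_z+2L\eta\,V_z^z+2L\eta\sum_{y\in S\setminus\{z\}}W_y^z.
\]
The last expression and joint convexity give $G^z\in\K(z,\mu+\kappa M)$. The middle expression and \eqref{compat} give the second condition in \eqref{level}, with constant $C(\mu+\eta M)$. Finally, $\tilde P_x=P_x$, so $P_x\in(1+\kappa)G^x-\kappa\Gamma(x,E,M)$. Since $P-P_x\in\eta\,\sigma(x,E)$, this proves (B).
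\end{proof}

We can now turn crude witnesses into witnesses with a fixed constant.

\begin{lemma}\label{improve}
There is a controlled constant $A_0$ with the following property. For any fixed $A$, given $A$-witnesses at all points of $E$, we can efficiently compute $A_0$-witnesses at all points of $E$.
\end{lemma}

\begin{proof}
Run the elimination with $\mu=M$ and $\eta=1$. By Lemma \ref{cells}(A), each element of $\Gamma(x,S_L(x),M)$ lies in a cell of $\CC_L(x)$. Apply Lemma \ref{cells}(B), with $S=S^\sharp(x)$, to two such elements and subtract. By \eqref{sharp},
\[
\sigma(x,S_L(x))\subset(1+\kappa)\Delta\Gamma(x,S^\sharp(x),CM)+(\kappa+2)\sigma(x,E)\subset C'\sigma(x,E),
\]
where $C'\geq1$ does not depend on $A$. By Lemma \ref{exist}, there is a $k_1$-witness at $x$ in $S_L(x)$, and a bounded computation finds one. It is a $C'k_1$-witness in $E$.
\end{proof}

If $S$ is an $A_0$-witness at $x$ in $E$, then $W(x)=\bx(\Gamma(x,S,M))$ satisfies
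\begin{equation}\label{window}
\Gamma(x,E,M)\subset W(x),\qquad\Delta W(x)\subset A_1\sigma(x,E),
\end{equation}
for a controlled constant $A_1\ge1$. We call $W(x)$ the \emph{window} of the witness.

\subsection{The recursion}

\begin{theorem}\label{witness}
Given a working level $M$, we can efficiently compute an $A_0$-witness in $E$ at every $x\in E$.
\end{theorem}

\begin{proof}
We use Lemma \ref{reweight} with $\nu=\lceil2A_1/c_0\rceil^p$. If $N\le s$, exhaustive search suffices. Assume $N>s$.

\emph{The algorithm.} In each round, we recursively compute $A_0$-witnesses $S'(r)$ in $E'$, and their windows $W(r)$, for $r\in R$. For a group $g$, let $Z_g$ be the set of $P\in W(r_g)$ such that $(P,M)$ passes every test of $g$ contained in $E'$. Then $Z_g\supset\Gamma(r_g,E',M)$.

Cut $W(r_g)$ into at most $\nu$ congruent boxes $Q$ with $\Delta Q\subset\frac{c_0}2\sigma(r_g,E')$. In each box that meets $Z_g$, pick a point $P\in Z_g$, and submit the probe $(P,M)$. If a test $T$ of $g$ is passed by all these probes, then
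\begin{equation}\label{pass}
\Gamma(r_g,E',M)\subset\Gamma(r_g,T,M)+\tfrac{c_0}2\sigma(r_g,E').
\end{equation}

After the last round, let $S(x)$ be the union of $\NN(x)$ and the sets $S'(r(x))$ from all the rounds. It has at most $s+t_0A_0$ points. We claim that
\begin{equation}\label{claim}
\sigma(x,S(x))\subset C\sigma(x,E).
\end{equation}
Granting this, Lemma \ref{improve} converts the $S(x)$ into $A_0$-witnesses, and the algorithm is efficient by \eqref{recurrence}.

\emph{Proof of \eqref{claim}.} Apply Lemma \ref{glue} to $S^\sharp(x)$, with $x_1=x$. This gives tests $T_1,\dots,T_j$ and points $r_1,\dots,r_j$, and we have $T_1\subset S(x)$. By Lemma \ref{reweight}(C), there is a round in which \eqref{pass} holds for every $T_i$. Fix this round, and write $\sigma_i=\sigma(r_i,E')$.

Let $B\in X(E',M)$ be central on $\{r_1,\dots,r_j\}$. Then
\[
B^{r_i}+c_0\sigma_i\subset\Gamma(r_i,E',M)\subset\Gamma(r_i,T_i,M)+\tfrac{c_0}2\sigma_i.
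\]
By Lemma \ref{convex}(C),
\begin{equation}\label{inside}
B^{r_i}+\tfrac{c_0}2\sigma_i\subset\Gamma(r_i,T_i,M)\quad\text{for }1\le i\le j.
\end{equation}
In particular, we can fix $H_0\in X(T_1,M)$ with $H_0^{r_1}=B^{r_1}$.

Let $H\in X(S(x),M)$ be arbitrary. Put $\theta=c_0/(2A_1)$ and
\[
H_1=(1-\theta)H_0+\theta H|_{T_1}\in X(T_1,M).
\]
Since $S'(r_1)\subset S(x)$, we have $H^{r_1}\in W(r_1)$. Also $B^{r_1}\in W(r_1)$. Therefore
\[
H_1^{r_1}-B^{r_1}\in\theta\Delta W(r_1)\subset\tfrac{c_0}2\sigma_1.
\]
So there is $V\in\Delta X(E',M)$ such that $G=B+\frac{c_0}2V$ satisfies $G^{r_1}=H_1^{r_1}$. By \eqref{central}, the restriction of $G$ to $\{r_1,\dots,r_j\}$ has level at most $M$. By \eqref{inside}, for each $i\ge2$ there is $H_i\in X(T_i,M)$ with $H_i^{r_i}=G^{r_i}$. Lemma \ref{glue} now gives
\[
(1-\theta)H_0^x+\theta H^x\in\Gamma(x,S^\sharp(x),CM).
\]
Since $H_0$ does not depend on $H$, it follows that $\theta\,\sigma(x,S(x))\subset\Delta\Gamma(x,S^\sharp(x),CM)$. By \eqref{sharp}, this proves \eqref{claim}.
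\end{proof}

\section{Computing a Whitney field at a given level}

\subsection{Boxes that may be enlarged}

\begin{theorem}[Fefferman--Klartag \cite{FK1,FK2}]\label{fk}
Let $E\subset\R^n$ be finite, and let $f:E\to\R$ and $e:E\to[0,\infty)$. Let $M_0$ be the infimum of the numbers $M>0$ for which some $F$ satisfies
\[
\norm F_{C^m}\le M\quad\text{and}\quad|F(x)-f(x)|\le Me(x)\text{ for }x\in E.
\]
One can efficiently compute an $F$ that satisfies these inequalities with $M\le C(m,n)M_0$. A query takes $O(\log N)$ operations.
\end{theorem}

We pass to vector-valued functions by adding variables, as in \cite{FL,FIL1}.

\begin{lemma}\label{boxes}
There is a controlled constant $A_2$ with the following property. Suppose that $\Omega=\R^d$, and that each $K(x)$ is a box with center $z(x)$. Given $M>0$ with $M\ge M_E$, we can efficiently compute a field of level at most $CM$ for the enlarged targets $z(x)+A_2\Delta K(x)$.
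\end{lemma}

\begin{proof}
For each $x$, write $K(x)=\{v:|a_i\cdot(v-z(x))|\le w_i,\ 1\le i\le d\}$ with $a_1,\dots,a_d$ orthonormal, and put $\eps=\rho(x)^m$. Define scalar data in $\R^{n+d}$ by
\[
f(x,0)=e(x,0)=0,\qquad f(x,\eps a_i)=\eps\,a_i\cdot z(x),\qquad e(x,\eps a_i)=\eps w_i/M+\eps^2.
\]

Let $G\in X(E,M)$. The polynomials $(y,\xi)\mapsto\xi\cdot G^x(y)$ satisfy the hypotheses of the classical Whitney theorem for $C^{m+1}(\R^{n+d})$ on the finite set $E\times\{0\}$, with constant $CM$. So they are the $m$-jets of a function of $C^{m+1}$ norm at most $CM$. By Taylor's theorem, this function differs from $f$ by at most $CMe$ at the data points.

Theorem \ref{fk} therefore computes $\Phi$ with $\norm\Phi_{C^{m+1}}\le CM$ and $|\Phi-f|\le CMe$ at the data points. Put $F(y)=\nabla_\xi\Phi(y,0)$. Then $\norm F_{C^m}\le CM$, and Taylor's theorem gives
\[
|a_i\cdot(F(x)-z(x))|\le Cw_i+CM\eps.
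\]
Thus, for a suitable $A_2$, the point $F(x)$ lies within $CM\rho(x)^m$ of $z(x)+A_2\Delta K(x)$. We obtain $\jet_xF$ from a query at $(x,0)$, and we correct it by a $CM$-negligible constant.
\end{proof}

\subsection{Shrinking the targets}

\begin{lemma}\label{select}
Suppose that $\Omega=\R^d$. Given $M>0$ with $M\ge M_E$, we can efficiently compute a field in $X(E,CM)$.
\end{lemma}

\begin{proof}
We construct targets $K_j(x)$ with working levels $M_j$, starting from $K_0=K$ and $M_0=2M$. Given $K_j$ and $M_j$, we compute windows $W(x)$ by Theorem \ref{witness}. Put $c_1=c_0/A_1$, and define
\[
V_j(x)=\{P(x):P\in W(x)\},\qquad K_{j+1}(x)=\{v:v+c_1\Delta V_j(x)\subset K_j(x)\cap V_j(x)\}.
\]
The sets $K_{j+1}(x)$ are compact and convex, and their complexity is bounded in terms of $m,n,d,b,j$.

Let $S\subset E$ with $\#S\le k$, and let $B$ be central on $S$ for the problem $(K_j,M_j)$. For $x\in S$, \eqref{central} and \eqref{window} give
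\[
B^x+c_1\Delta W(x)\subset\Gamma(x,E,M_j)\subset W(x).
\]
Evaluating at $x$, we see that $B^x(x)\in K_{j+1}(x)$. So the new targets are nonempty, and $B|_S$ has level at most $M_j$ for them. By Lemma \ref{fp}(A), $M_{j+1}=CM_j$ is a working level for $K_{j+1}$.

Now fix $x$ and drop it from the notation. We have $K_{j+1}+c_1\Delta V_j\subset K_j$ and $\Delta K_{j+1}\subset\Delta V_j$. Hence $(1+2c_1)\Delta K_{j+1}\subset\Delta K_j$. For $j\ge1$, it follows that
\[
\Delta K_j\subset(1+2c_1)^{1-j}\Delta V_0,\qquad\text{while}\qquad K_j+c_1\Delta V_0\subset K.
\]
Let $Z=\bx(K_j)$, with center $z$. For a large enough controlled $j$,
\[
z+A_2\Delta Z\subset K_j+(A_2+1)\Delta Z\subset K_j+C\Delta K_j\subset K.
\]
We finish by applying Lemma \ref{boxes} to the boxes $Z$, at the level $M_j\le CM$.
\end{proof}

\subsection{Discretizing the range restriction}

\begin{lemma}\label{field}
Let $\Omega$ be as in Problem \ref{p2}. Given $M>0$ with $M\ge M_E$, we can efficiently compute a field in $X(E,A_3M)$, where $A_3$ is controlled.
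\end{lemma}

\begin{proof}
We may assume that $\Omega\ne\R^d$ and, after doubling $M$, that $M$ is a working level. Compute windows $W(x)$ by Theorem \ref{witness}. The set $\Omega$ is defined by at most $2d$ inequalities $\varphi\ge0$, where each $\varphi(v)$ has the form $v_i-\lambda_i$ or $\Lambda_i-v_i$.

Fix $x\in E$. For an index $\omega=(\varphi,y)$ with $0<|y-x|\le1$, put
\[
h_\omega=|y-x|^m,\qquad\ell_\omega(P,\mu)=\varphi(P(y))+\mu h_\omega,\qquad w_\omega=\max_{P\in W(x)}\ell_\omega(P,M).
\]
Condition \eqref{K2} at level $\mu$ says that $\ell_\omega(P,\mu)\ge0$ for all $\omega$. Since $W(x)$ contains an element of $\K(x,M/2)$, we have
\begin{equation}\label{w}
w_\omega\ge Mh_\omega/2.
\end{equation}

Let $B$ be central on a set that contains $x$. The affine function $\ell_\omega(\cdot,M)$ is nonnegative on $B^x+(c_0/A_1)\Delta W(x)$. So its oscillation on $W(x)$ is at most $(A_1/c_0)\ell_\omega(B^x,M)$. With $c_2=c_0/(c_0+A_1)$, we get
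\begin{equation}\label{margin}
c_2w_\omega\le\ell_\omega(B^x,M)\le w_\omega.
\end{equation}

\emph{An auxiliary selection problem.} Suppose that a finite set $I(x)$ of indices has been chosen for each $x\in E$, in any manner. For each $\omega=(\varphi,y)\in I(x)$, impose on the value $v$ at $y$ the constraint
\begin{equation}\label{aux}
c_2w_\omega-C_1Mh_\omega\le\varphi(v)\le w_\omega+C_1Mh_\omega.
\end{equation}
Keep the constraints $v\in K(x)$ on $E$, and drop the range restriction. This is a selection problem on a finite set $\tilde E\supset E$. Each inequality in \eqref{aux} bounds a single coordinate. So at each point we need retain at most $2d$ of them, and the new targets have bounded complexity.

The inequalities retained at any $k$ points of $\tilde E$ come from at most $2dk\le k_1$ points $x\in E$. Let $B\in X(E,M)$ be central on these points, and extend it to a function $F$ by Theorem \ref{whitney}(B). Then $|F(y)-B^x(y)|\le CM|y-x|^m$. By \eqref{margin}, $F$ satisfies the constraints at our $k$ points, provided that $C_1$ is a large controlled constant.

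By Theorem \ref{whitney}(A) and Lemma \ref{fp}(A), the auxiliary problem therefore has a field of level at most $CM$. Lemma \ref{select} computes a field $G$ for it, of level at most $C_2M$. The controlled constants $C_1,C_2\geq1$ do not depend on the choice of the $I(x)$.

Put $C_3=C_1+C_2$ and $u_\omega=\ell_\omega/w_\omega$. For $\omega=(\varphi,y)\in I(x)$ we have $|G^x(y)-G^y(y)|\le C_2Mh_\omega$. So \eqref{w} and \eqref{aux} give
\begin{equation}\label{net}
c_2\le u_\omega(G^x,C_3M)\le1+4C_3\quad\text{for }\omega\in I(x).
\end{equation}

\emph{The choice of $I(x)$.} For $0<r\le1$, let $\K_r$ be defined like $\K(x,C_3M)$, except that \eqref{K2} is imposed only for $r\le|y-x|\le1$. As $r\downarrow0$, these compact sets decrease to $\K(x,C_3M)$. We may therefore fix $r>0$, depending on $x$, such that each element of $\K_r$ differs from an element of $\K(x,C_3M)$ by an $M$-negligible polynomial.

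The functions $u_\omega$ with $r\le|y-x|\le1$ form a compact set $\mathcal U$ in the $(p+2)$-dimensional space of affine functions on $\PP\times\R$. Choose from $\mathcal U$ a basis of its span whose determinant has maximal absolute value. By Cramer's rule, every element of $\mathcal U$ has coordinates in $[-1,1]$ with respect to this basis. Put
\[
\eta=\frac{c_2}{(p+2)(1+4C_3)}.
\]
Let $I(x)$ index the basis together with a maximal $\eta$-separated subset of $\mathcal U$, distances being measured in the maximum norm of the coordinates. Then $\#I(x)\le C$. Finding $r$, and finding a set $I(x)$ of this size that indexes such a basis and an $\eta$-net, are bounded computations. In particular, $\#\tilde E\le CN$.

Each $u\in\mathcal U$ is the sum of some $u_\omega$, $\omega\in I(x)$, and a combination of the basis functions with coefficients in $[-\eta,\eta]$. By \eqref{net},
\[
u(G^x,C_3M)\ge c_2-(p+2)\eta(1+4C_3)=0.
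\]
Hence $G^x\in\K_r$. We add an $M$-negligible polynomial to each $G^x$, $x\in E$, to bring it into $\K(x,C_3M)$. The resulting field on $E$ has level at most $CM$.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s7}

It remains to find the right level.

\begin{lemma}\label{norm}
Let $C_*=2C_\GG A_3$. We can efficiently compute a field $G$ on $E$ and a number $\hat M$ such that $\lev G\le\hat M\le C_*M_E$.
\end{lemma}

\begin{proof}
We use Lemma \ref{reweight} with $\nu=1$. If $N\le s$, a bounded computation gives a field of least level. Otherwise, in each round we apply the present algorithm to $E'$, obtaining $(G',M')$. For each group $g$ we submit the probe $((G')^{r_g},M')$, which passes every test of $g$ contained in $E'$. Let $\bar M$ be the largest of the numbers $M'$. By induction, $\bar M\le C_*M_E$.

By Lemma \ref{fp}(A), there is $S^*\subset E$ with $\#S^*\le k$ and $M_E\le CM_{S^*}$. Let $T_1,\dots,T_j$ be the tests that Lemma \ref{glue} associates with $S^*$. In some round, each $T_i$ is passed by the probe of its group. For that round, Lemma \ref{glue} gives $M_{S^*}\le CM'$. Therefore
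\[
\bar M/C_*\le M_E\le C\bar M.
\]

If $\bar M=0$, we return the zero field and $\hat M=0$. Otherwise, one of the numbers $M=2^i\bar M/C_*$, $0\le i\le C'$, lies in $[M_E,2M_E]$. We run the algorithm of Lemma \ref{field} for each of these numbers, abandoning a run if it fails or exceeds its bound on time or storage. Among the fields produced, let $G$ minimize $\lev_\GG$, and put $\hat M=C_\GG\lev_\GG G$. By \eqref{graphlevel}, we have $\lev G\le\hat M\le2C_\GG A_3M_E$. The algorithm is efficient by \eqref{recurrence}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Theorem \ref{t1} is a special case of Theorem \ref{t2}. Lemma \ref{norm} and Theorem \ref{whitney}(C) compute, within the stated bounds, an admissible $F$ with
\[
\norm F_{C^m}\le C\hat M\le C'M_E.
\]
We report the number $C\hat M$. Since $M_S$ and $\norm K_S$ are comparable, it remains to find $S$ with $\#S\le C$ and $M_S\ge cM_E$. If $\hat M=0$, any single point will do.

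Otherwise $M=2\hat M$ is a working level, and we compute $A_0$-witnesses by Theorem \ref{witness}. We then run the elimination of Section \ref{s51} with a small controlled $\eta$ and with $\mu=\eta M$. The set $S^*$ in the last proof satisfies $M_{S^*}\ge cM$. If $\CC_L(x)$ were nonempty for some $x\in S^*$, Lemma \ref{cells}(B) would give $M_{S^*}\le2C\eta M$. This is false for small $\eta$.

So we find a point $x\in E$ with $\CC_L(x)=\emptyset$, and we return $S=S_L(x)$. Its size is controlled. By Lemma \ref{cells}(A), $X(S,\eta M)$ is empty, and hence $M_S>\eta M\ge\eta M_E$.
\end{proof}

\section{Proof of Theorems \ref{t3} and \ref{t4}}\label{s8}

\subsection{Proof of Theorem \ref{t3}}

The gradient of a nonnegative function vanishes at each of its zeros. We use this to let tiny changes in the data switch constraints on a transversal derivative on and off.

Write points of $\R^n$ as $(u,t,x')$, and omit $x'$ when it is zero. Put $N_0=N-2$. Let $\delta>0$ be small, depending on all the other parameters, and set
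\[
a=\delta^{m-5/4},\qquad h=\delta^{m-1}.
\]
Let $E$ consist of $x_*=(0,h)$ and the points $x_j=(j\delta,0)$, $0\le j\le N_0$. For $J\subset\{1,\dots,N_0\}$, define
\[
f_J(x_j)=0\ \ (j\in J),\qquad f_J(x_j)=\delta^m\ \ (j\notin J),\qquad f_J(x_*)=\delta^m+2ah+h^2.
\]

\emph{Interpolants when $\#J\le m-2$.} Put $q(u)=a\prod_{j\in J}(1-u/(j\delta))$. The coefficients of $q$ are at most $Ca\delta^{2-m}\le C$ in absolute value. Since $m\ge3$ and $\delta$ is small,
\[
q(l\delta)^2\le N^{2m-4}\delta^{2m-5/2}\le\delta^m\quad\text{for }0\le l\le N_0.
\]
Fix a smooth $\psi\ge0$ supported in $(-\frac12,\frac12)$ with $\psi(0)=1$. Fix a smooth compactly supported $\chi\ge0$ that equals $1$ on the unit ball. Then
\[
F_J=\chi\cdot\Big[(t+q(u))^2+\sum_{0\le l\le N_0,\ l\notin J}\big(\delta^m-q(l\delta)^2\big)\psi(u/\delta-l)\Big]
\]
is nonnegative, equals $f_J$ on $E$, and has $C^m$ norm at most a constant $C_0=C_0(m,n)\ge1$.

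Fix $\kappa>0$ with $\kappa C_0\le\Lambda-\lambda$. For every $J$, the function $\tilde f_J=\lambda+\kappa f_J$ takes values in $[\lambda,\Lambda]$. We have shown that
\begin{equation}\label{easy}
\norm{\tilde f_J}_E\le M_0:=|\lambda|+\kappa C_0\quad\text{if }\#J\le m-2.
\end{equation}

\emph{Constraints on any interpolant.} Let $\tilde F\ge\lambda$ interpolate $\tilde f_J$, with $\norm{\tilde F}_{C^m}\le2AM_0$. In the rest of this proof, constants in $O(\cdot)$ may depend on everything except $\delta$. The function $g(u)=\kappa^{-1}\partial_t\tilde F(u,0)$ is of class $C^{m-1}$, and
\begin{equation}\label{g}
g^{(m-1)}=O(1),\qquad g(j\delta)=0\text{ for }j\in J,\qquad g(0)=2a+O(\delta^{m-1}).
\end{equation}
The second statement holds because $\tilde F$ has a minimum at $x_j$. The third follows by comparing the values at $x_0$ and $x_*$.

\emph{Proof of (B).} Let $\#J=m-1$, and suppose that no $S_\ell$ contains $\{x_j:j\in J\}$. Then on each $S_\ell$, the function $\tilde f_J$ agrees with $\tilde f_{J\setminus\{j\}}$ for some $j\in J$. By \eqref{easy} and the hypothesis, $\norm{\tilde f_J}_E\le AM_0$. So there is $g$ satisfying \eqref{g}. It has $m-1$ zeros in $[0,N\delta]$, and hence $g(0)=O(\delta^{m-1})$. Thus $a=O(\delta^{m-1})$, which is false for small $\delta$.

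So every $(m-1)$-element subset of $\{x_1,\dots,x_{N_0}\}$ lies in some $S_\ell$. This gives $LD^{m-1}\ge\binom{N_0}{m-1}$.

\emph{Proof of (A).} Let $\#J=m-2$, and let $\tilde F=\mathcal E(\tilde f_J,M_0)$. The polynomial $g(0)q/a$ has degree at most $m-2$, and it agrees with $g$ at the $m-1$ points $0$ and $j\delta$, $j\in J$. By Rolle's theorem, its derivative at $0$ differs from $g'(0)$ by $O(\delta^{m-2})$. Therefore
\begin{equation}\label{mixed}
\kappa^{-1}\partial_u\partial_t\tilde F(0)=g'(0)=-2\delta^{m-9/4}\sum_{j\in J}\frac1j+O(\delta^{m-2}).
\end{equation}

Suppose that $\#S(0)<N-m$. Then $S(0)$ omits at least $m-1$ of the points $x_1,\dots,x_{N_0}$. Among their indices, choose two sets $J,J'$ of size $m-2\ge1$ that differ by the exchange of one element. Then $\tilde f_J=\tilde f_{J'}$ on $S(0)$, so the left side of \eqref{mixed} is the same for $J$ and $J'$. But the two sums in \eqref{mixed} differ by at least $N^{-2}$. For small $\delta$, this is a contradiction.\qed

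\subsection{Proof of Theorem \ref{t4}}

For each $T\subset E$, choose a range-restricted interpolant $F_T$ of $f|_T$ that depends only on $f|_T$ and has norm at most $2\norm f_T$. If $N\le m$, we take $F_E$. So assume that $E=\{x_1<\dots<x_N\}$ with $N>m$.

Order the gaps $(x_i,x_{i+1})$ by length, breaking ties by position. Starting from $\{x_i\}$, repeatedly add the point across the smaller adjacent gap, until we have a set $T_i$ of $m$ points. (Sets of this kind are used for unconstrained extension in \cite{Sh2}.) Put $S_i=T_i\cup T_{i+1}$ and $M=\max_{i<N}\norm f_{S_i}$.

Let $F=F_{T_1}$ to the left of $x_1$, and $F=F_{T_N}$ to the right of $x_N$. On the interval $[x_i,x_{i+1}]$, of length $\ell$, let
\[
F=\theta F_{T_i}+(1-\theta)F_{T_{i+1}}.
\]
Here $\theta$ is smooth, $0\le\theta\le1$, $\theta=1$ near $x_i$, $\theta=0$ near $x_{i+1}$, and $|\theta^{(j)}|\le C\ell^{-j}$. Then $F$ is a range-restricted $C^m$ interpolant of $f$, and the map $f\mapsto F$ has depth at most $2m$. Since $M\le\norm f_E$, both assertions will follow from the bound $\norm F_{C^m}\le CM$.

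On a gap with $\ell\ge1$ this bound is clear, so let $\ell<1$. Let $I$ be the maximal run of consecutive points that contains $x_i$ and $x_{i+1}$, and whose gaps do not exceed $(x_i,x_{i+1})$ in our order. The processes that define $T_i$ and $T_{i+1}$ both exhaust $I$ before leaving it. If $\#I\le m$, it follows that $T_i=T_{i+1}$, and so $F=F_{T_i}$ on the gap.

If $\#I>m$, then $T_i,T_{i+1}\subset I$. Each of the functions $F_{T_i}-F_{S_i}$ and $F_{T_{i+1}}-F_{S_i}$ then has $m$ zeros within distance $m\ell$ of the gap. By Rolle's theorem, $|(F_{T_i}-F_{T_{i+1}})^{(j)}|\le CM\ell^{m-j}$ on the gap, for $0\le j\le m$. The Leibniz rule completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{AM} S. Arya, D. M. Mount, N. S. Netanyahu, R. Silverman, and A. Y. Wu. An optimal algorithm for approximate nearest neighbor searching in fixed dimensions. \emph{J. ACM}, 45:891--923, 1998.

\bibitem{BKP} I. B\'ar\'any, M. Katchalski, and J. Pach. Quantitative Helly-type theorems. \emph{Proc. Amer. Math. Soc.}, 86:109--114, 1982.

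\bibitem{BPR} S. Basu, R. Pollack, and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, second edition, 2006.

\bibitem{CK} P. B. Callahan and S. R. Kosaraju. A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields. \emph{J. ACM}, 42:67--90, 1995.

\bibitem{Cl} K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM}, 42:488--499, 1995.

\bibitem{FG} C. Fefferman and B. Guill\'en Pegueroles. Efficient algorithms for approximate smooth selection. \emph{J. Geom. Anal.}, 31, 2021. arXiv:1905.04156.

\bibitem{FIL1} C. Fefferman, A. Israel, and G. K. Luli. Finiteness principles for smooth selection. \emph{Geom. Funct. Anal.}, 26:422--477, 2016. Theorem numbers refer to arXiv:1511.04804.

\bibitem{FIL2} C. Fefferman, A. Israel, and G. K. Luli. Interpolation of data by smooth non-negative functions. \emph{Rev. Mat. Iberoam.}, 33, 2017. arXiv:1603.02330.

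\bibitem{FJL} C. Fefferman, F. Jiang, and G. K. Luli. $C^2$ interpolation with range restriction. arXiv:2107.08272, 2021.

\bibitem{FK1} C. Fefferman and B. Klartag. Fitting a $C^m$-smooth function to data I. \emph{Ann. of Math. (2)}, 169:315--346, 2009.

\bibitem{FK2} C. Fefferman and B. Klartag. Fitting a $C^m$-smooth function to data II. \emph{Rev. Mat. Iberoam.}, 25:49--273, 2009.

\bibitem{FL} C. Fefferman and G. K. Luli. The Brenner--Hochster--Koll\'ar and Whitney problems for vector-valued functions and jets. \emph{Rev. Mat. Iberoam.}, 30:875--892, 2014.

\bibitem{HW} D. Haussler and E. Welzl. $\eps$-nets and simplex range queries. \emph{Discrete Comput. Geom.}, 2:127--151, 1987.

\bibitem{JL1} F. Jiang and G. K. Luli. $C^2(\R^2)$ nonnegative extension by bounded-depth operators. \emph{Adv. Math.}, 375:107391, 2020.

\bibitem{JL2} F. Jiang and G. K. Luli. Algorithms for nonnegative $C^2(\R^2)$ interpolation. \emph{Adv. Math.}, 385:107756, 2021.

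\bibitem{Sh1} P. Shvartsman. Efficient algorithms for Lipschitz selections of set-valued mappings in $\R^2$: long version. arXiv:2503.19094, 2025.

\bibitem{Sh2} P. Shvartsman. Sobolev functions on closed subsets of the real line. \emph{J. Approx. Theory}.

\end{thebibliography}

\end{document}
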